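\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ex}{\mathbf{E}\,}

\title{Random planar graphs\\ with minimum degree four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $d=4$ and $d=5$ the number of labelled planar graphs with $n$ vertices and minimum degree at least $d$ is asymptotically a constant times $n^{-7/2}\gamma_d^n\,n!$. Noy and Ramos obtained such estimates for $d=2,3$, so every possible value of the minimum degree is now covered. We deduce limit laws for the components of the corresponding random graphs.
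\end{abstract}

\section{Introduction}

The purpose of this paper is to count planar graphs under the two strongest possible conditions on the minimum degree. Graphs are simple and labelled, and a \emph{$d$-graph} is a connected graph all of whose vertices have degree at least $d$. By Euler's formula, planar $d$-graphs exist only for $d\le5$. Let $c_n$ be the number of planar $d$-graphs with $n$ vertices, and let $\rho$ be the radius of convergence of
$$C(x)=\sum c_n\frac{x^n}{n!}.$$

Gim\'enez and Noy \cite{gn}, building on \cite{bgw}, proved for $d=1$ that
\begin{equation}\label{eq:main}
c_n\sim\kappa_d\,n^{-7/2}\gamma_d^n\,n!,
\end{equation}
with $\gamma_1\approx27.2269$. Noy and Ramos \cite{nr} extended this to $d=2$ and $d=3$, with $\gamma_2\approx26.2076$ and $\gamma_3\approx21.3102$. Their method rests on the core and the kernel of a graph, and they point out that no similar decomposition seems to exist for $d=4,5$. For these values, Dowden \cite{dowden} showed that $(c_n/n!)^{1/n}$ converges and that the probability of connectedness is bounded away from zero. We know of no sharper result.

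We prove that (\ref{eq:main}) holds for $d=4$ and $d=5$ (Theorem~\ref{th:main}), and we determine $C(x)$ by a finite system of equations. It follows that a random planar graph with minimum degree at least $d$ is connected with probability tending to $e^{-C(\rho)}$, and that its number of components is asymptotically one plus a Poisson variable.

Some related classes have been counted before: cubic and 4-regular planar graphs \cite{cubic,four}, 5-connected triangulations \cite{gww}, and triangulations with large minimum degree \cite{bernardi}. In all of them either the vertex degrees or the face degrees are fixed. Here neither is.

The proof has three parts. First we decompose graphs and maps into 3-connected components, recording the degrees at the poles of each network. The resulting series of 3-connected maps is obtained from a series of arbitrary maps with signed weights, which we compute by a two-matrix integral. A similar passage from decorated maps to 3-connected maps is used by Noy, Requil\'e and Ru\'e \cite{bip}. Next we compare the equations for graphs with those for maps, and show that the singularity of $C(x)$ comes from the 3-connected components. Finally we find the type of the singularity. This is a real issue, since two-matrix models also produce other exponents, as in the critical Ising model. We exclude the Ising point by a direct computation, and the remaining possibilities by a differential inequality in the spirit of \cite{an}.

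Section~\ref{sec:prelim} contains notation and the results we quote. In Section~\ref{sec:maps} we count weighted maps. Section~\ref{sec:equations} gives the equations for graphs, and Section~\ref{sec:graphs} the singularity analysis. We end with some open questions. Two computational lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

From now on $d\in\{4,5\}$. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants, and $\delta$ denotes a first-order variation.

We use the transfer theorem \cite[Chapter VI]{fs}: if $f$ is analytic in a $\Delta$-domain at $\rho$ and equals a polynomial plus $(a+o(1))(1-x/\rho)^\alpha$, with $a\ne0$ and $\alpha$ not an integer, then $[x^n]f\sim a\,n^{-\alpha-1}\rho^{-n}/\Gamma(-\alpha)$. We also use the following standard fact.
\begin{itemize}
\item[(P)] If $K$ is a non-negative matrix and $\psi=K\psi+\psi_0$, where $\psi\ge0$ and all entries of $\psi_0$ are positive, then $K$ has spectral radius less than 1.
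\end{itemize}
The only numerical input is the next result, of which we need the bounds $4.036>4$ and $4.06<4.15$.

\begin{theorem}\label{th:tri}
Counted by vertices, rooted 5-connected planar triangulations have exponential growth constant $\approx4.036$ \cite{gww}. Rooted non-separable planar triangulations in which all vertices not incident to the root edge have degree at least five have growth constant $\approx4.06$ \cite{bernardi}.
\end{theorem}

\begin{lemma}\label{le:eleven}
If $d=5$ then $\rho>1/11$.
\end{lemma}

\begin{proof}
A planar 5-graph is a spanning subgraph of a simple triangulation with minimum degree five. Let $a_j$ be the number of subsets of a $j$-set having at least five elements. For $j\ge5$ we have $a_{j+1}=2a_j+\binom j4\le7a_j$, so $a_j\le7^{j-5}$. Each edge lies in two stars. By Shearer's lemma \cite{shearer}, a triangulation has at most $\prod_v a_{\deg v}^{1/2}\le7^{n/2}$ spanning subgraphs with minimum degree five. Finally, $4.15\sqrt7<11$.
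\end{proof}

\paragraph{Degrees.}
Degrees are marked by a variable $u$, and we compute modulo $u^{d+1}-u^d$. An element $f$ of this ring is determined by its coefficients $f_j=[u^j]f$ for $j<d$ and its value $f_*=f(1)$. Exponentials, logarithms and inverses are defined through these data. In two variables we write similarly $f_{22}$, $f_{*2}$, and so on. The \emph{mass} $\mu(f)$ is the value of $f$ when all variables equal 1.

Given weights $\lambda=(\lambda_1,\dots,\lambda_d)$, put $X=\lambda_d$, $\lambda_j=X$ for $j>d$, and $\theta_j=X-\lambda_j$. For $f(0)=0$ let
$$\lambda[f]=Xf_*-\sum_{j<d}\theta_jf_j,\qquad\text{so that}\quad\lambda[u^j]=\lambda_j.$$
We write $\lambda_u$ or $\lambda_v$ to indicate the variable on which this functional acts.

To \emph{reduce} is to replace $u^{d-1}$ by $u^d$ in every variable, and $\equiv$ means equality after reduction. Let $\I$ be the span of $u,\dots,u^{d-2},u^d$, and $\I_2$ the space of symmetric polynomials in $\I\otimes\I$. If $f(0)=g(0)=0$, then $\lambda[fg]$ depends only on the reductions of $f$ and $g$. This pairing on $\I$ has determinant $\pm X\theta_{d-1}^{d-2}$, which will always be non-zero.

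For reduced polynomials, $f\le g$ is meant coefficientwise. We write $f\preceq g$ if $\sum a_{ij}[u^iv^j](g-f)\ge0$ for every non-negative array $(a_{ij})$ that is non-decreasing in both indices. Thus one moves up in this order by adding terms or by raising exponents. Multiplication by a polynomial $h\ge0$ preserves $\preceq$. The cone $\{f\in\I_2: f\succeq0\}$ is closed, contains no line, and has $\Omega=u^dv^d$ in its interior.

\paragraph{Networks.}
Let $N\in\I_2$. To define the weight $w(\mathfrak m;N)$ of a multigraph $\mathfrak m$, take a variable $u_a$ for each vertex $a$, multiply $N(u_a,u_b)$ over all edges $ab$, and apply $\lambda$ in every variable. Let
$$\T(\lambda,N)=\sum_{\mathfrak m}\frac{w(\mathfrak m;N)}{2e(\mathfrak m)},$$
where the sum is over rooted 3-connected planar maps and $e(\mathfrak m)$ is the number of edges. Let $T(u,v)\in\I_2$ count the same rooted maps with the root edge deleted. The ends of this edge, called \emph{poles}, keep their variables $u,v$ and receive no weight $\lambda$.

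Series composition is the product $(f\circ g)(u,v)=\lambda_t[f(u,t)g(t,v)]$. Define $Q$ and $S$ by
$$N=Q+S,\qquad S=Q\circ N=Q\circ Q+Q\circ Q\circ Q+\cdots.$$
Let $\mathsf N$ be the operator $f\mapsto\lambda_v[N(u,v)f(v)]$ on $\I$, and put
$$\mathcal S=\tfrac12\log\det(1+\mathsf N)-\tfrac12\tr\mathsf N+\tfrac14\tr\mathsf N^2.$$
The operator associated with $S$ is $\mathsf N^2(1+\mathsf N)^{-1}$. Hence, for fixed $\lambda$,
\begin{equation}\label{eq:var}
\delta\T=\tfrac12\lambda_u\lambda_v[T\,\delta N],\qquad\delta\mathcal S=\tfrac12\lambda_u\lambda_v[S\,\delta N].
\end{equation}

\section{Planar maps}\label{sec:maps}

In this section maps may have loops and multiple edges, and weights may be negative. For $g=(\lambda,Y,M)$, with $Y\in\I_2$ and $M\in1+\I$, let
$$F(g)=-\lambda[\log M]+\sum_{\mathfrak m}\frac1{2e(\mathfrak m)}\,w\Big(\mathfrak m;\frac{Y(u,v)}{M(u)M(v)}\Big),$$
the sum being over all rooted planar maps with at least one edge. It converges for small $Y$. We first relate $F$ to $\T$, and then compute $F$.

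\begin{lemma}\label{le:dec}
For $N\in\I_2$ and $G\in1+\I$, put $\widehat Y=Y(u,v)G(u)G(v)$ and
$$\Gamma=\T+\mathcal S+\tfrac12\lambda_u\lambda_v\big[\log(1+N)-N+(1+N)\widehat Y\big]+\lambda\big[\tfrac12\widehat Y(u,u)+\log G-MG+1\big].$$
Then $F(g)$ is the value of $\Gamma$ at the solution $(N,G)$ of
\begin{equation}\label{eq:maps}
\widehat Y\equiv\frac N{1+N}-S-T,\qquad MG\equiv1+\widehat Y(u,u)+\lambda_v[(1+N)\widehat Y],
\end{equation}
and $\Gamma$ is stationary there as a function of $(N,G)$.
\end{lemma}

\begin{proof}
We follow Tutte's decompositions \cite{tutte}. Let $MG$ count rooted maps, including the vertex map, where the root vertex keeps its variable. A map is obtained from its root block by inserting a map in each corner, which gives the edges of the block weight $\widehat Y$. The block is a loop, a bridge, or the root edge together with a network. If $N$ counts networks, this is the second equation.

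A network is a parallel sequence of networks each of which is an edge, a series composition, or has a 3-connected skeleton. This is the first equation. Stationarity follows from (\ref{eq:var}). Therefore, for fixed $\lambda$, the stationary value has variation
\begin{equation}\label{eq:dF}
-\lambda[G\,\delta M]+\tfrac12\lambda[G^2\,\delta Y(u,u)]+\tfrac12\lambda_u\lambda_v[(1+N)G(u)G(v)\,\delta Y].
\end{equation}
The terms in $\delta Y$ count maps with a marked edge, so they agree with those of $\delta F$. At $Y=0$ both functions equal $-\lambda[\log M]$.
\end{proof}

We record some consequences, valid when $G_*$, $1+N_{**}$ and $\det(1+\mathsf N)$ are positive. By (\ref{eq:maps}), $g$ is an explicit analytic function of $(\lambda,N,G,\nabla\T)$. Conversely, since the pairing is non-degenerate, (\ref{eq:dF}) gives $N$ and $G$ as analytic functions of $(g,\nabla F)$. The same then holds for $\nabla\T$, by (\ref{eq:maps}) and $\partial_\lambda F=\partial_\lambda\Gamma$. Let
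$$L=\partial(\lambda,N,G)/\partial g.$$
Then $L$ is analytic in $(g,\nabla F,\nabla^2F)$, and $L^{-1}$ is analytic in $(\lambda,N,G,\nabla\T,\nabla^2\T)$. When $F=\Gamma$ is differentiated three times, the higher derivatives of $(N,G)$ cancel by stationarity, and so
\begin{equation}\label{eq:third}
\nabla^3F=\nabla^3\T(L\,\cdot,L\,\cdot,L\,\cdot)+\text{an analytic function of }(g,N,G,L).
\end{equation}

\paragraph{A parametrization.}
Call $Y$ \emph{standard} if $Y=yuv-Z$, where $Z$ has no term linear in $u$ or in $v$. For $i,j\in\{*,2,3\}$ put
$$\tZ_{ij}=Z_{ij}+\frac{\theta_4Z_{i2}Z_{2j}}{1-\theta_4Z_{22}},\qquad\widetilde M_i=M_i+\theta_4\tZ_{i2}M_2.$$
Note that $\theta_4=0$ if $d=4$. With $J_*=\Phi$, $J_2=-\theta_2-\theta_3B-\theta_4B^2$ and $J_3=-\theta_3-\theta_4B$, define polynomials $V$ and $f$ by
\begin{multline}\label{eq:action}
-V(B)+\Phi f(B)-\tfrac12\tZ_{**}\Phi^2\\
=-\frac{(B+M_1)^2}{2y}-\sum_{j=1}^4\frac{\theta_jB^j}j+\Phi(B+M_1)-\sum_i\widetilde M_iJ_i-\frac12\sum_{i,j}\tZ_{ij}J_iJ_j.
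\end{multline}
They have degrees $d-1$ and $d-2$. Write
$$f=f_0\,(\varsigma(B)-s_0),\qquad\varsigma(B)=(B-B_0)^{d-3},\qquad V=\sum v_j(B-B_0)^j,\qquad k=f_0^2/\tZ_{**}.$$
More precisely, the term of degree $d-2$ of $f$ is absent: $f$ is linear if $d=4$, in which case we take $B_0=0$, and quadratic if $d=5$. The \emph{parameters} of $g$ are
$$p(g)=(m_1,m_2,k,ks_0,v_1,\dots,v_{d-1}),\qquad m_1=1-X,\quad m_2=X.$$
We set $(k_1,l_1)=(0,0)$ if $d=4$ and $(k_1,l_1)=(-2v_4,-v_2)$ if $d=5$. In both cases $k_2=k_1+k$ and $l_2=l_1-ks_0$. The proof below extends $p$ rationally to non-standard $Y$.

Let $\M$ be the following manifold of real pairs $q=(s,\phi)$ of rational functions. If $d=4$,
$$s=\zeta+\sum_{i=1}^2\frac{R_i}{\zeta-\zeta_i},\qquad\phi=\Pi(\zeta)+\frac{kR_2}{\zeta-\zeta_2},$$
where $R_i>0$, $\zeta_1<\zeta_2$, $\Pi$ is a polynomial of degree at most two, and $\phi(\zeta_1)=0$. If $d=5$,
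$$s=w^2+\sum_{i=1}^2\frac{r_iw^2}{w^2-w_i^2},\qquad\phi=\alpha w+\frac{\beta w_1}w+\sum_{i=1}^2\frac{k_ir_iw_iw}{w^2-w_i^2},$$
where $r_i>0$ and $|w_1|<w_2$. In this case the eight displayed constants are the coordinates on $\M$, also when $w_1=0$, and we put $\zeta=w^2$, $\zeta_i=w_i^2$, $R_i=r_i\zeta_i$.

A point $q$ determines parameters $p=\pi(q)$ and a number $\nu$ through the expansions
\begin{equation}\label{eq:exp}
\begin{array}{ll}
\phi=k_is+l_i+m_is^{-1}+\cdots&\text{at }\zeta=\zeta_i\ (\text{at }w=w_i\text{ if }d=5),\\[2pt]
\phi=V'(s)-(m_1+m_2)s^{-1}-\nu s^{-2}+\cdots&\text{at }\zeta=\infty,\text{ if }d=4,\\[2pt]
\phi=\frac32v_3s^{1/2}+\frac12v_1s^{-1/2}-\nu s^{-3/2}+\cdots&\text{at }w=\infty,\text{ if }d=5.
\end{array}
\end{equation}
The expansion at $w_1$ is computed in the variable $w/w_1$, so that it is analytic across $w_1=0$. Explicit formulas for $\pi$ are given in the Appendix.

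Each coordinate $p_i$ is a coefficient of the principal parts of $\phi\,ds$. Let $\omega_i$ be the rational differential whose principal parts are their derivatives with respect to $p_i$, at fixed $s$.

\begin{theorem}\label{th:maps}
Let $0<X<1$ and $\theta_{d-1}>0$. Let $Y$ be standard, with $y>0$ small, $Z=y^2u^2v^2+O(y^3)$ and $M=1+O(y)$. Then $\pi$ has an analytic local inverse at $p(g)$, and near $g$ we have
$$F(g)=\F(p(g))+F_0(g).$$
Here $F_0$ is analytic wherever $0<X<1$ and $y$, $f_0$, $\tZ_{**}$, $1-\theta_4Z_{22}$ are positive. The functions $\F$, $\nabla\F$ and $\nabla^2\F$ extend analytically to all of $\M$, and $\nabla^2\F$ depends only on $s$. Up to a non-zero constant factor,
\begin{equation}\label{eq:rauch}
\frac{\partial^3\F}{\partial p_i\,\partial p_j\,\partial p_l}=\sum_{ds=0}\operatorname{Res}\frac{\omega_i\omega_j\omega_l}{ds\,d\phi}.
\end{equation}
\end{theorem}

\begin{proof}
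We use formal Gaussian matrix integrals, that is, power series defined by Wick's formula \cite{eynard}. Covariances need not be positive. We have
$$F=\lim n^{-2}\log\ex\exp\big(-n\,\lambda[\tr\log(M-\mathbf A)]\big),$$
where $\mathbf A(u)$ is a Gaussian matrix of order $n$, with entries in $\I$, such that $\ex\mathbf A_{ij}(u)\mathbf A_{ji}(v)=Y(u,v)/n$. Let $\mathbf B,\mathbf C,\mathbf D$ be the coefficients of $u,u^2,u^3$ in $\mathbf A-M$. The integrand is $\det(M_*-\mathbf A_*)^{-Xn}$ times the exponential of
$$-n\tr\Big[\theta_1\mathbf B+\theta_2\big(\tfrac12\mathbf B^2+\mathbf C\big)+\theta_3\big(\tfrac13\mathbf B^3+\mathbf{BC}+\mathbf D\big)+\theta_4\big(\tfrac14\mathbf B^4+\mathbf B^2\mathbf C+\tfrac12\mathbf C^2+\mathbf{BD}\big)\Big].$$
All coefficients are polynomials in $X$, so we may assume that $Xn$ is an integer. The determinant factor is then the integral of $\exp(n\tr\boldsymbol\Phi(\mathbf A_*-M_*))$, where $\boldsymbol\Phi=\boldsymbol\psi\boldsymbol\psi^\dagger$, over complex $n\times Xn$ matrices $\boldsymbol\psi$.

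Conditionally on $\mathbf B$, the matrices $\mathbf A_*,\mathbf C,\mathbf D$ are Gaussian, with means affine in $\mathbf B$. For standard $Y$ their covariance is $-Z$, and the term $\theta_4\mathbf C^2/2$ changes it into $-\tZ$. Integrating them out leaves $n$ times the trace of (\ref{eq:action}) in the exponent. For general $Y$ the same integration gives polynomials $V$ and $f$ of the same degrees, and this defines $p(g)$.

Next we linearize $\tr\boldsymbol\Phi^2=\tr(\boldsymbol\psi^\dagger\boldsymbol\psi)^2$ with a Gaussian matrix $\mathbf B'$ of order $Xn$, and integrate over $\boldsymbol\psi$. Apart from elementary normalizing factors, which go into $F_0$, we obtain
$$\int\frac{\exp\big(-n\tr V(\mathbf B)+\frac12nk\tr(\mathbf B'-s_0)^2\big)}{\det(\mathbf B'\otimes1-1\otimes\varsigma(\mathbf B))}\,d\mathbf B\,d\mathbf B'.$$
For linear $\varsigma$ this is the $A_2$ model of Kostov \cite{kostov}.

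Let $W_1$, $W_2$, $\widehat W$ be the planar resolvents of $\mathbf B$, $\mathbf B'$, $\varsigma(\mathbf B)$, all normalized by $1/n$. The loop equations say that
$$W_1^2-(V'+\varsigma'\cdot W_2\circ\varsigma)\,W_1\qquad\text{and}\qquad W_2^2-(\widehat W-k(s-s_0))\,W_2$$
are analytic in discs around the respective Gaussian centres. For small $y$ the series converge on the boundaries of these discs and the Gaussian terms dominate. By Rouch\'e's theorem, the discriminant of each quadratic has two zeros in its disc. Hence each $W_i$ has a single cut, and its two boundary values add up to the expression in parentheses.

Take three copies of the $s$-sphere. Glue the first to the second along the cut of $W_2$, and the second to the third along the cut of $\widehat W$. The result is a sphere. Define $\phi$ on the first two sheets as $k_2s+l_2+W_2$ and $k_1s+l_1+\widehat W-W_2$. By the relations on the cuts these continue each other, and the continuation to the third sheet is
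$$V'(s)-W_1(s)\quad(d=4),\qquad\frac{3v_3s+v_1-W_1(B_0+\sqrt s)-W_1(B_0-\sqrt s)}{2\sqrt s}\quad(d=5).$$

Up to an increasing affine map, $s=t+a/(t-t_1)-a'/(t-t_2)$ in a real coordinate $t$ on the sphere. The positions of the cuts give $a\sim y$, $a'\sim Xy^2$, $t_1\to0$ and $t_2\to1$. Taking $\zeta$ affine in $a/(t-t_1)$ yields the stated form of $s$, with $R_i>0$ and $\zeta_1<\zeta_2$. If $d=5$, we place the origin of $\zeta$ at the zero of $s$ on the third sheet, which lies to the left of $\zeta_1$. Then $\phi$ is an odd rational function of $w=\sqrt\zeta$. In both cases the poles of $\phi$ force the stated form, and (\ref{eq:exp}) holds with $\nu=\lim n^{-1}\ex\tr(\mathbf B-B_0)$.

Finally, $(\partial\phi/\partial p_i)|_s\,ds$ has no poles at the zeros of $ds$, so it equals $\omega_i$. Consider the matrix obtained by integrating the kernel $d\zeta\,d\zeta'/(\zeta-\zeta')^2$ (with $w$ in place of $\zeta$ if $d=5$) over the cycles dual to $p_i$ and $p_j$. Its entries are coefficients in the expansions of the $\omega_i$ at the poles of $s$, or regularized logarithms when both directions are among $m_1,m_2$. They depend only on $s$ and are analytic on $\M$.

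By Rauch's formula, the derivative of this matrix is the right-hand side of (\ref{eq:rauch}); see \cite[Section 5.1]{eo} or \cite{bertola}. The point $w=0$ does not contribute, as its critical value is fixed. The derivative is symmetric and $\M$ is contractible, so the matrix is the Hessian of a function $\F$, with $\F$ and $\nabla\F$ analytic on $\M$.

The derivatives of the planar free energy with respect to $k$, $ks_0$ and the $v_j$ are moments, and these are the coefficients of $\phi$ that follow the principal parts. So, after normalizing $\F$, the free energy differs from $\F$ by a function of $X$ alone. This function is analytic on $(0,1)$, because the argument applies to every such $X$. We include it in $F_0$.
\end{proof}

\paragraph{Singular points.}
We rewrite (\ref{eq:rauch}) in a form valid on all of $\M$. For $d=5$ let $U_i=w_i/(\zeta-\zeta_i)$ and
\begin{align*}
\E_1&=1-r_1U_1^2-r_2U_2^2,\qquad\E_2=(\zeta_2-\zeta_1)U_1U_2+w_2U_1-w_1U_2,\\
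\E_3&=(1+w_1U_1)\Big(\alpha-\sum k_ir_i(U_i+2w_iU_i^2)\Big)-\beta U_1.
\end{align*}
The conic $\E_2=0$ is parametrized by $\zeta$, and on it $\E_1=ds/d\zeta$ and $\E_3=(1+w_1U_1)\,d\phi/dw$. For $d=4$ use the same $U_i,\E_1,\E_2$ with $w_i=1$ and $r_i=R_i$, and let $\E_3=d\phi/d\zeta$.

The conics $\E_1=0$ and $\E_2=0$ do not meet at infinity. Hence the algebras $\mathcal A_q=\mathbb C[U_1,U_2]/(\E_1,\E_2)$ form an analytic family of dimension four, with basis $1,U_1,U_2,U_2^2$. The element $U_2$ is a unit. A \emph{cusp} of $q$ is a common complex zero of $\E_1,\E_2,\E_3$.

\begin{lemma}\label{le:cusp}
Where there is no cusp, $\nabla^3\F=\Lambda_q(\E_3^{-1})$, for an injective linear map $\Lambda_q$ on $\mathcal A_q$ that is analytic on all of $\M$. Moreover, locally uniformly on $\M$,
\begin{equation}\label{eq:dq}
\|dq\|=O\big((1+\|\nabla^3\F\|)\,\|dp\|\big).
\end{equation}
In particular, $\pi$ is a local diffeomorphism at points without cusps, and $\|\nabla^3\F\|\to\infty$ at points with a cusp.
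\end{lemma}

\begin{proof}
Write $\omega_i=a_i\,d\zeta$ if $d=4$, and $\omega_i=a_i\,dw$ if $d=5$. The $a_i$ are polynomials in $U_1,U_2,U_2^{-1}$ with analytic coefficients. Those belonging to $v_1,m_1,m_2,l_2$ span $\mathcal A_q$.

After a change of variables, (\ref{eq:rauch}) becomes the total residue at $\E_1=\E_2=0$ of
$$\frac{\epsilon\,a_ia_ja_l}{\E_3}\,\frac{dU_1\,dU_2}{\E_1\E_2}.$$
Here $\epsilon$ is a constant times $1/(U_1U_2)$ if $d=4$, and times $w_2/U_2$ if $d=5$, so it is a unit. The residue pairing on $\mathcal A_q$ is non-degenerate, which gives injectivity. The identity $d(\nabla^2\F)=\Lambda_q(\E_3^{-1})\,dp$ extends to $\M$ by analytic continuation.

Up to constant factors, the derivatives of $\nu$ with respect to $m_1,m_2,v_1,l_2$ are
$$\zeta_1,\ \zeta_2,\ R_1+R_2,\ R_2\quad(d=4),\qquad w_1,\ w_2,\ r_1+r_2,\ r_2w_2\quad(d=5).$$
They are entries of $\nabla^2\F$, and together with $p$ they determine $q$ analytically. This proves (\ref{eq:dq}).
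\end{proof}

Near a point $q_0$, the algebra $\mathcal A_q$ splits analytically into factors, one for each solution $U$ of $\E_1=\E_2=0$ at $q_0$. Let $\Delta_U(q)$ be the determinant of multiplication by $\E_3$ on that factor. The next two lemmas are proved in the Appendix.

\begin{lemma}\label{le:proper}
Let $p$ range over a compact set on which $m_1,m_2,k>0$. Assume $v_3>0$ if $d=4$, and $v_3<0$, $k_2<0$ if $d=5$. Then the points $q\in\M$ with $\pi(q)$ in this set, and with $\nu\ge0$ if $d=5$, form a compact set.
\end{lemma}

\begin{lemma}\label{le:simple}
Suppose that $m_1,m_2,k>0$ at $q_0$. If $d=5$, suppose also that $m_1>3m_2$, $k_1<0$ and $0<k_2/k_1\le3/4$. Then $d\Delta_U(q_0)\ne0$ for every cusp $U$ of $q_0$.
\end{lemma}

Multiplying $\phi$ by a constant rescales $p$ and $\Delta_U$ and leaves $\nabla^2\F$ unchanged. Hence Lemmas~\ref{le:cusp} and~\ref{le:simple} remain true after restriction to $m_1+m_2=1$.

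\section{Equations for 4-graphs and 5-graphs}\label{sec:equations}

From now on $\lambda$ and $N$ take specific values. Let $x$ mark vertices and $y$ edges, and put $z=yuv$. For $0\le j\le d$, let $\lambda_j(x,y)$ be the exponential generating function of vertex-rooted connected planar graphs in which the root has degree at least $d-j$ and the other vertices have degree at least $d$. Thus $\lambda_0(x,1)=xC'(x)$, and $\lambda_j$ counts what may be attached at a vertex having degree $j$ in a block.

Let $\B(\lambda,y)$ count planar blocks, including the single edge, with weights $w(\,\cdot\,;z)$. Let $N$ count planar networks with the same weights. These are the graphs with two unlabelled poles and at least one edge that become planar blocks when the poles are made adjacent.

\begin{theorem}\label{th:eq}
With $H=T/2$, we have
\begin{gather}
\lambda_j=x\sum_{i\ge d-j}[u^i]e^{b(u)},\qquad b(u)=\sum_{j=1}^d\frac{\partial\B}{\partial\lambda_j}\,u^j,\label{eq:block}\\
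1+N\equiv(1+z)e^{S+H},\label{eq:net}\\
\B=\tfrac12\T+\mathcal S+\tfrac12\lambda_u\lambda_v\Big[(1+N)\log\frac{1+z}{1+N}+N\Big].\label{eq:B}
\end{gather}
The derivatives in (\ref{eq:block}) may be computed from (\ref{eq:B}) with $N$ held fixed.
\end{theorem}

\begin{proof}
Equation (\ref{eq:block}) is the decomposition into the blocks containing the root. Equation (\ref{eq:net}) is the decomposition of networks \cite{walsh}; the factor $1/2$ appears because a 3-connected planar graph has two embeddings.

By (\ref{eq:var}) and (\ref{eq:net}), the right-hand side of (\ref{eq:B}) is stationary in $N$. Applying $y\,\partial/\partial y$ at fixed $\lambda$ therefore gives $\frac12\lambda_u\lambda_v[ze^{S+H}]$, which counts blocks with a marked edge. Both sides vanish at $y=0$.
\end{proof}

Formula (\ref{eq:B}) is a version with degrees of the dissymmetry formula in \cite{grammar}. Since Section~\ref{sec:maps} parametrizes $\T$, we now have a finite system for $C(x)$.

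Joining an icosahedron by a bridge to the root, or to each pole, turns any of these objects into a $d$-graph. Hence all the series converge for $x<\rho$ and $y\le1$. The series $b$ includes the 5-connected triangulations, with weight $X$ per non-root vertex. So Theorem~\ref{th:tri} and (\ref{eq:block}) give, also in the limit $x\to\rho$,
$$0<\lambda_1<\dots<\lambda_d=X=xe^{\mu(b)}<1/4,\qquad\theta_{d-1}=x.$$
All coordinates of $N$ are positive and strictly increasing in $x$. We write
$$\sigma=S+H,\qquad E=e^\sigma,\qquad P=1+N,\qquad\partial=y\frac{\partial}{\partial y}\quad(x\text{ fixed}).$$

Let $g(x,y)$ be obtained from (\ref{eq:maps}) with these $\lambda,N$ and with $G=1$. By (\ref{eq:net}), $Y$ is standard and
\begin{equation}\label{eq:Z}
Z\equiv z-\log(1+z)+\log(1+N)-\frac N{1+N}+H.
\end{equation}

\begin{lemma}\label{le:signs}
Consider the points $g(x,y)$ for which $\mu(\partial\sigma)\le1$ and $x,y$ are bounded away from zero. Their closure is compact. On it $F_0$ is analytic, $p$ is a submersion onto the hyperplane $m_1+m_2=1$, and the hypotheses of Lemma~\ref{le:proper} hold. If $d=5$ then $B_0<0$, and if moreover $y=1$ and $x\ge1/11$, then the hypotheses of Lemma~\ref{le:simple} hold.
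\end{lemma}

\begin{proof}
Put $\bar\sigma=\mu(\sigma)\le1$. Compactness is clear, and $m_1>3m_2$ because $X<1/4$. From (\ref{eq:Z}),
$$Z_{**}=\mu(H)+\frac{y^2+y\bar\sigma+(e^{-\bar\sigma}-1+\bar\sigma)}{1+y},\qquad[u^2]Z\equiv\tfrac12y^2v^2+\tfrac12([u]N)^2+[u^2]H\ge y^2v^2.$$
If $d=4$, then $f_0=1+xZ_{*2}$ and $v_3=x/3$, so all signs are as required.

Let $d=5$. Consider a network counted by $\sigma$, together with the graphs attached to it, and let it have $n$ non-pole vertices and $e$ edges. Planarity gives $e\le3n-1$. Also $2e\ge5n+2$, and $2e\ge5n+4$ if it is counted by $H$. Thus $e\ge11$ and $e\ge17$, respectively, and
$$11\mu(S)+17\mu(H)\le\mu(\partial\sigma)\le1.$$
Since $N_{*1}\le y+\mu(S)$, we obtain
$$0\le Z_{22},Z_{23}\le Z_{*2}\le\min(1.1,\,3Z_{**}),\qquad Z_{*3}\ge-\tfrac13y^3-\tfrac23N_{*1}^3\ge-1.2.$$
Hence $1-xZ_{22}\ge0.725$, $f_0=x\tZ_{*2}>0$ and $\tZ_{23}\le\tZ_{*2}\le1.52$.

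Put $j=(1+x\tZ_{*3})/\tZ_{*2}\ge0.46$. From (\ref{eq:action}),
$$\theta_3+2xB_0=-j,\qquad6v_3=-\theta_3-3j-6x\tZ_{22}\,j+6x^2\tZ_{23},$$
so $B_0<0$ and $v_3<0$. Again from (\ref{eq:action}),
$$v_4=\frac{x(1+xZ_{22})}{4(1-xZ_{22})},\qquad\frac{-k_1}k=\frac{(1+xZ_{22})\big(Z_{**}(1-xZ_{22})+xZ_{*2}^2\big)}{2xZ_{*2}^2}.$$
The last ratio exceeds 1, because $xZ_{*2}^2\le0.825\,Z_{**}$. Thus $k_2<0$.

If $y=1$, then $Z_{*2}\ge1$ and $Z_{**}\le\frac12+\frac2{17}<0.62$. The ratio is then at most $0.31/x+(1+1.1x)/2$, which is less than 4 for $1/11\le x\le1/4$. Thus $k_2/k_1\le3/4$.

Finally, varying $X,M_*,Z_{**},\theta_1,\theta_2$ changes respectively $m_2,s_0,k,v_1,v_2$. For $d=4$, $\theta_3$ changes $v_3$. For $d=5$, $Z_{*3}$ changes $v_3$ and $\theta_4$ changes $v_4$. The corresponding Jacobian is triangular with non-zero diagonal.
\end{proof}

\section{Planar graphs}\label{sec:graphs}

\subsection{Finiteness of the derivatives}

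We first show that the parametrization stays valid up to $x=\rho$, and that the equations of Theorem~\ref{th:eq} have no branch point of their own.

Call $q\in\M$ a \emph{lift} of $(x,y)$ if $\pi(q)=p(g(x,y))$, the point $q$ has no cusp, and the relations of Lemma~\ref{le:dec} hold near $(\lambda,N,1)$ when $F$ is defined as $\F+F_0$ through the local inverse of $\pi$ at $q$.

The derivatives of $F$ with respect to $-\theta_1$, $-M_*$ and $Y_{**}$ are the planar means of $\tr\mathbf B$, $\tr\boldsymbol\Phi$ and $\frac12\tr\boldsymbol\Phi^2$. They equal
\begin{equation}\label{eq:means}
G_1,\qquad XG_*,\qquad\tfrac12XG_*^2\,(1+X\mu(P)).
\end{equation}
In particular $\nu=-B_0$ at a lift. Let $(\Sigma_{ij})$ be the Hessian of $F$ in these three directions, and $\Sigma$ its upper left $2\times2$ block.

Let $S'$, $T'$ and $\sigma'=S'+T'/2$ be the derivatives of $S$, $T$ and $\sigma$ with respect to $Q$, at fixed $\lambda$. For instance,
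$$S'\psi=N\circ\psi+\psi\circ N+N\circ\psi\circ N.$$
These operators on $\I_2$ preserve $\le$. They also preserve $\preceq$, since $\lambda_j$ is non-decreasing in $j$. Define
\begin{align*}
K_0\psi&=P\,\sigma'\psi-S'\psi=N\,S'\psi+\tfrac12P\,T'\psi,\\
K\psi&=(P^2-1)\,S'\psi+P^2\,T'\psi-\frac c{1+c}(S'\psi)_{11}\,P^2uv,\qquad c=\frac{2\theta_4y^2}{1-\theta_4Z_{22}},
\end{align*}
where all products are reduced. Under the hypothesis of Lemma~\ref{le:signs} we have $0\le c\le y^2$.

At fixed $\lambda$, the linearization of (\ref{eq:net}) is $\delta Q=K_0\,\delta Q+E\,\delta z$. The values of $K_0$ have no terms linear in $u$ or $v$, and on the other coordinates $Q_x-K_0Q_x$ is positive. By (P), $K_0$ has spectral radius less than 1 whenever $Q_x$ is finite. The operator $K$ will play the same role for maps.

\begin{theorem}\label{th:sub}
The following hold for $0<x<\rho$ and $0<y\le1$.
\begin{enumerate}
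\item There is a lift $q(x,y)$, depending analytically on $(x,y)$.
\item $K$ has spectral radius less than 1, and $\Sigma$ is positive definite.
\item $\mu(\partial\sigma)<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x$. For small $y$ the statements follow from Theorem~\ref{th:maps}, since $K$ and $\partial\sigma$ tend to zero, $\Sigma_{11}\sim y$, $\Sigma_{22}\to X$ and $\Sigma_{12}=O(y)$. All three conditions are open. So we assume them for $y<y_1$ and prove them at $y_1$.

\smallskip\noindent\textit{Statement 1.}
By Lemmas~\ref{le:signs} and~\ref{le:proper}, the lift stays in a compact subset of $\M$ as $y\to y_1$. Hence $\nabla^2F$ and $L$ are bounded. So is $\nabla^3\T$, because $\T$ converges at the strictly larger point obtained by increasing $x$. By (\ref{eq:third}), $\nabla^3\F$ is bounded. Lemma~\ref{le:cusp} shows that $q$ converges to a point without cusps. The relations of Lemma~\ref{le:dec} extend to it by analytic continuation, and the implicit function theorem gives analytic dependence on $(x,y)$.

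\smallskip\noindent\textit{Statement 2.}
We claim that
\begin{equation}\label{eq:cone}
\psi\succeq0,\ \psi\ne0\quad\Longrightarrow\quad K\psi\succeq0,\ \mu(K\psi)>0.
\end{equation}
Let $\chi=S'\psi\succeq0$. Setting $a_{11}=0$ in a test array shows that $\chi\succeq\chi_{11}uv$. If $\chi_{11}\le0$, then clearly $K\psi\succeq0$. Otherwise
$$K\psi\succeq\chi_{11}\Big(\frac{P^2}{1+c}-1\Big)uv\succeq0,$$
since $\mu(P)^2>1+c$. In both cases $\mu(K\psi)\ge(\mu(P)^2/(1+c)-1)\,\mu(\chi)$. The array $\mu(S'(u^iv^j))$ is positive and strictly increasing in each index, because it includes the terms $y\lambda_{i+1}+y\lambda_{j+1}$. Hence $\mu(\chi)>0$, which proves (\ref{eq:cone}).

Now consider variations of a solution of (\ref{eq:maps}) such that
$$\delta\lambda=0,\qquad\delta Y=\epsilon\,\Omega+\delta y\,uv,\qquad\delta y=-c\,\delta M_2.$$
The last condition keeps the coefficient of $B^2$ in (\ref{eq:action}) fixed. So, apart from the constant term, only the coefficients of $B$, $\Phi$ and $\frac12\Phi^2$ vary, the last one by $\epsilon$.

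For $G=1$ and standard $Y$, (\ref{eq:maps}) gives $M_2=N_{11}-\lambda\big[[u^2]Z\big]$. Thus if $\delta G=0$, then $\delta M_2=\delta N_{11}=\delta y+(S'\delta Q)_{11}$. The linearized equation $\delta N=P^2(\delta Y+\delta S+\delta T)$ becomes
\begin{equation}\label{eq:lin}
(1-K)\,\delta Q=\epsilon\,\mu(P)^2\,\Omega.
\end{equation}

For $y<y_1$ take $\epsilon=1$ and $\delta G=0$, and let $\psi=\delta Q=\mu(P)^2\sum_jK^j\Omega\succeq0$. The first two means in (\ref{eq:means}) do not vary. Hence the variation of the third is the Schur complement of $\Sigma$ in $(\Sigma_{ij})$. Since $\Sigma$ is positive definite,
$$\tfrac12X^2\mu(\psi)\le\tfrac12X^2\mu(\delta N)\le\Sigma_{33}=O(1).$$
If $\psi$ were unbounded as $y\to y_1$, a limit point of $\psi/\|\psi\|$ would be a non-zero fixed point of $K$ in the cone, of mass zero. This contradicts (\ref{eq:cone}). So $\psi$ is bounded, and $K^j\Omega\to0$ at $y_1$. As $\Omega$ is interior to the cone, the spectral radius is less than 1 at $y_1$.

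Next take $y=y_1$, $\epsilon=0$ and an arbitrary $\delta G$. This only adds an inhomogeneous term to (\ref{eq:lin}), which is therefore solvable. Thus the first two means can be moved arbitrarily by varying only the coefficients of $B$ and $\Phi$. It follows that $\Sigma$ is invertible at $y_1$, and by continuity positive definite.

\smallskip\noindent\textit{Statement 3.}
Suppose that $\mu(\partial\sigma)\ge1$ at $y_1$. The series $\partial b$ counts rooted blocks, with their attached graphs, carrying a marked edge. If the block is not a bridge, it has an edge at the root such that the mark is neither on that edge nor in the graph attached at its other end. Hence
$$\partial b(v)\le\lambda_u\big[z(1+\partial b(u)+\partial E)\big]\le Xyv\big(1+\mu(\partial b)+\partial E(1,v)\big).$$
Since $\mu(\partial b)v\preceq\partial b(v)$ and $X/(1-Xy)\le1/3$, we get
\begin{equation}\label{eq:db}
\partial b(v)\preceq\tfrac13z(1+E\,\partial\sigma).
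\end{equation}

Every non-pole vertex of a network meets at least two edges of the network. So $\partial\sigma$ is at most the variation of $\sigma$, at fixed $\lambda$, caused by $\delta z=z(1+\frac12\partial b(u)+\frac12\partial b(v))$. By (\ref{eq:db}) and $1\preceq\partial\sigma$,
$$E\,\delta z\preceq\psi_0,\qquad\text{where }\psi_0=E^2\big(z+\tfrac23z^2\big)\,\partial\sigma.$$
Put $\psi=\sum_jK_0^j\psi_0\ge0$, $\chi=S'\psi$ and $\varphi=\sigma'\psi$. Then $\partial\sigma\preceq\varphi$, and so
\begin{equation}\label{eq:upper}
\psi=P\varphi-\chi+\psi_0\preceq E^2\big(1+2z+\tfrac23z^2\big)\varphi-\chi.
\end{equation}

The polynomial $\psi$ has no terms linear in $u$ or $v$. Hence a chain counted by $\chi_{11}$ ends with an unmarked edge, and removing this edge gives $\chi_{11}\le Xy\,\chi_{1*}$. By symmetry, $\mu(\chi)\ge2\chi_{1*}-\chi_{11}\ge7\chi_{11}/y$. Also $c/(1+c)\le y/2$. With $\eta=y^2/14$ we obtain $\frac c{1+c}\chi_{11}uv\preceq\eta\chi$, and therefore
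$$K\psi\succeq(1-\eta)E^2(1+z)^2\varphi-\chi.$$
As $\eta(1+y)^2<y^2/3$, we have $\eta(1+z)^2\preceq z^2/3$. Comparing with (\ref{eq:upper}) gives $\psi\preceq K\psi$. Then $\psi\preceq K^j\psi\to0$, which contradicts $\mu(\psi)>0$.
\end{proof}

\subsection{Asymptotic enumeration}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $d\in\{4,5\}$. The number $c_n$ of planar $d$-graphs, and the number $g_n$ of all planar graphs with minimum degree at least $d$, satisfy
$$c_n\sim\kappa_d\,n^{-7/2}\gamma_d^n\,n!,\qquad g_n\sim e^{C(\rho)}c_n,$$
where $\gamma_d=1/\rho$ and $\kappa_d$ is a positive constant.
\end{theorem}

\begin{proof}
Set $y=1$, let $x\uparrow\rho$, and denote derivatives in $x$ by dots. Expand $\T$ as a sum of positive monomials $\mathsf w$ in the coordinates of $\lambda$ and $N$. Let $e$ be the number of edges of the corresponding map, and put
$$h_j=\sum e^j\,\mathsf w.$$

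A connected object has no more non-root vertices than edges. So Theorem~\ref{th:sub} and (\ref{eq:db}) show that $\dot\sigma$, $\dot b$, $\dot\lambda$ and $\dot N$ are bounded. By (P), the linearizations of (\ref{eq:net}) and (\ref{eq:block}) have spectral radius less than 1 at $x=\rho$ as well. Thus the system of Theorem~\ref{th:eq} has an invertible Jacobian there.

A 3-connected planar map has between $e/3$ and $e$ vertices. Hence $\dot h_j\asymp h_{j+1}$ and $\mu(H)\asymp h_1$, and also $\mu(\dot H)\asymp h_2$. In particular $h_2$ is bounded, and so are $\nabla^2\T$, $L^{-1}$ and $\dot g$. The lift stays in a compact set, and (\ref{eq:third}) and (\ref{eq:dq}) give
\begin{equation}\label{eq:speed}
\|\dot q\|=O(h_3)=O(\dot h_2).
\end{equation}
So $(g,q)$ converges to a point $(g_0,q_0)$.

Since $p$ is a submersion, $\widetilde\M=\{(g,q):p(g)=\pi(q)\}$ is an analytic manifold near this point, and it projects submersively onto the hypersurface $m_1+m_2=1$ of $\M$. By the remarks following Lemma~\ref{le:dec}, the quantities $\lambda$, $N$, $G$, $L$, $\nabla\T$ and $\nabla^2\T$ are analytic functions on $\widetilde\M$. Near each point with $x<\rho$, these functions $\nabla\T$ and $\nabla^2\T$ agree with the power series.

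\smallskip\noindent\textit{The singular exponent.}
The point $q_0$ has a cusp. Otherwise $(\lambda,N,G)$ would be local coordinates on $\widetilde\M$, so $\T$ would extend analytically. Then $C(x)$ would be analytic at $\rho$, contrary to Pringsheim's theorem.

By Lemmas~\ref{le:eleven}, \ref{le:signs} and~\ref{le:simple}, $d\Delta_U\ne0$ at each cusp $U$. On the factor of $\mathcal A_q$ belonging to $U$, the inverse of multiplication by $\E_3$ is its adjugate divided by $\Delta_U$. The adjugate is non-zero at $q_0$, by Jacobi's formula for $d\Delta_U$. Put $\Delta=\min_U|\Delta_U|$. Lemma~\ref{le:cusp} and (\ref{eq:third}) give
\begin{equation}\label{eq:poles}
h_3\asymp\|\nabla^3\T\|\asymp\Delta^{-1},\qquad\|d(\nabla^3\T)\|\asymp\Delta^{-2},
\end{equation}
where the differential is taken on $\widetilde\M$.

Let $\mathcal D$ be a coordinate vector field on $\widetilde\M$, and put $\xi=\mathcal D\log\mathsf w$ for each monomial. All coordinates of $\lambda$ and $N$ are positive at the limit, so $\mathcal D\xi=O(e)$ uniformly. Since $h_2$ is analytic on $\widetilde\M$, the sum $\mathcal D^2h_2=\sum e^2(\xi^2+\mathcal D\xi)\,\mathsf w$ is bounded. Therefore
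$$\sum e^2\xi^2\,\mathsf w=O(h_3).$$
By the Cauchy--Schwarz inequality,
$$\|\mathcal D\,\nabla^3\T\|=O\Big(h_3+\sum e^3|\xi|\,\mathsf w\Big)=O\big(\sqrt{h_3h_4}\big).$$
Together with (\ref{eq:poles}) this gives
$$h_3^3=O(h_4)=O(\dot h_3).$$
Since $h_3\to\infty$, integration yields $h_3=O((\rho-x)^{-1/2})$. Then (\ref{eq:speed}) gives $\Delta=O(\|q-q_0\|)=O((\rho-x)^{1/2})$. By (\ref{eq:poles}) we conclude that
$$h_3\asymp(\rho-x)^{-1/2}.$$

Differentiating the system of Theorem~\ref{th:eq} twice shows that $\ddot\lambda_0=O(h_3)$. Conversely, take a network counted by $H$, join its poles, and attach an icosahedron to each of them. This gives an edge-rooted $d$-graph, and a planar graph has fewer than three edges per vertex. Hence $h_3=O(\mu(\ddot H))=O(\ddot\lambda_0)$, and $\ddot\lambda_0\asymp(\rho-x)^{-1/2}$.

\smallskip\noindent\textit{Analytic continuation.}
The equations of Theorem~\ref{th:eq} and $G=1$ define a real analytic set in the variables $(x,b,g,q)$, near the limit point. Around each point with $x<\rho$ this set coincides with our curve, by the implicit function theorem. So the curve is a half-branch of a one-dimensional semianalytic set, and it has an analytic parametrization \cite{bm}. Thus $\lambda_0$ has a convergent Puiseux expansion at $\rho$. The estimates for $\dot\lambda_0$ and $\ddot\lambda_0$ force
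$$xC'(x)=a_0+a_2(1-x/\rho)+(a_3+o(1))(1-x/\rho)^{3/2},\qquad a_3>0.$$

Now let $|x|=\rho$ and $x\ne\rho$. All coefficients of large order of $\lambda_j$ are positive, so $|\lambda_j(x)|<\lambda_j(\rho)$ for every $j$. Hence $\B$ is analytic at $\lambda(x)$. The linearization of (\ref{eq:block}) is dominated entrywise by its value at $\rho$, so the implicit function theorem applies at $x$. It follows that $C$ is analytic in a $\Delta$-domain.

The transfer theorem gives the estimate for $c_n$, with $\kappa_d=3a_3/(4\sqrt\pi)$. Applied to $e^{C(x)}$, it gives the estimate for $g_n$.
\end{proof}

\begin{corollary}
Consider a uniform random planar graph with $n$ vertices and minimum degree at least $d\in\{4,5\}$. Its number of components converges in distribution to one plus a Poisson variable of mean $C(\rho)$. The probability that exactly $j$ vertices lie outside its largest component tends to $e^{-C(\rho)}g_j\rho^j/j!$.
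\end{corollary}

\begin{proof}
The singular expansion of $C$ gives $[x^n]C^i/i!\sim\frac{C(\rho)^{i-1}}{(i-1)!}[x^n]C$, which proves the first claim. For $n>2j$, the probability in the second claim equals $\binom njg_jc_{n-j}/g_n$.
\end{proof}

\section{Concluding remarks}

The proof does not require the values of $\gamma_d$ and $\kappa_d$, and we have not computed them with certified error bounds. The series $b$, $S$ and $H$ are small at $x=\rho$. If they are neglected, the equations in the Appendix acquire a cusp at $x\approx0.078$ for $d=4$ and at $x\approx0.175$ for $d=5$. This suggests $\gamma_4\approx12.8$ and $\gamma_5\approx5.7$, but these two values are heuristic.

For $d=2,3$ the number of edges is asymptotically Gaussian \cite{nr}. We expect the same for $d=4,5$. The natural route is to show that $q_0$ has only one cusp, which our argument neither needs nor proves. It would also be interesting to count 3-connected planar graphs with minimum degree four or five. Their series is a specialization of $\T$, but some weights then vanish, and our Cauchy--Schwarz argument uses that they are all positive.

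\section*{Appendix}

Throughout, $D=\zeta_2-\zeta_1$. For $d=4$, the expansions (\ref{eq:exp}) give $\Pi=V'+6v_3(R_1+R_2)$ and
\begin{equation}\label{eq:four}
\begin{array}{ll}
\Pi(\zeta_1)=kR_2/D,&l_2=\Pi(\zeta_2)-k\zeta_2-kR_1/D,\\[3pt]
m_1=R_1\big(V''(\zeta_1)-kR_2/D^2\big),\quad&m_2=R_2\big(V''(\zeta_2)-k+kR_1/D^2\big).
\end{array}
\end{equation}
For $d=5$, rescale $\phi$ so that $k_1=-1$ and $k_2=-\tau$, where $0<\tau<1$. Put $t=w_1/w_2$ and $\Theta=r_1r_2/(1-t^2)^2$. The function $\phi-k_is$ has value $l_i$ and derivative $2m_i/(r_iw_i)$ at $w_i$. This gives $\alpha=\frac32v_3$ and
\begin{align}
2m_1+r_1l_1&=r_1\big(2\alpha w_1+3w_1^2+\tfrac34r_1\big)+\Theta\,t(2\tau-3t+t^3),\label{A1}\\
2m_2+r_2l_2&=r_2\big(2\alpha w_2+3\tau w_2^2+\tfrac34\tau r_2\big)+\Theta\,(\tau-3\tau t^2+2t^3),\label{A2}\\
l_1&=\alpha w_1+\beta+w_1^2+\tfrac12r_1-r_2\,t(t-\tau)/(1-t^2),\label{A3}\\
l_2&=\alpha w_2+\beta t+\tau w_2^2+\tfrac12\tau r_2-r_1(t-\tau)/(1-t^2),\label{A4}\\
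\tfrac12v_1&=\beta w_1-r_1w_1-\tau r_2w_2-\tfrac12\alpha(r_1+r_2).\label{A5}
\end{align}
Eliminating $\beta$ between (\ref{A3}) and (\ref{A4}) yields
\begin{equation}\label{A6}
w_2^2(\tau-t^3)+\tfrac12(\tau r_2-tr_1)+(r_1-t^2r_2)\frac{\tau-t}{1-t^2}=l_2-tl_1-\alpha w_2(1-t^2).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:proper}]
Let $d=4$. Since $m_1>0$, (\ref{eq:four}) gives $\Pi(\zeta_1)^2<kR_2V''(\zeta_1)$. If $A=\zeta_1^2+R_1+R_2$ is large, the left side has order $A^2$ and the right side is $O(A^{3/2})$. So $A$ is bounded, and the equation for $l_2$ then bounds $\zeta_2$. If $D\to0$, the first line of (\ref{eq:four}) gives $R_1,R_2\to0$, and hence $m_1+m_2\to0$. So $D$ is bounded away from zero. The same then holds for $R_i$, by the equation for $m_i$.

Let $d=5$. Take a sequence of points along which $p$ and $t$ converge, and suppose first that $A^2=w_2^2+r_1+r_2\to\infty$. Divide $w_i,\alpha$ by $A$, divide $r_i,\beta,l_i$ by $A^2$, $v_1$ by $A^3$, and $m_i$ by $A^4$. The equations are preserved. Now $w_2^2+r_1+r_2=1$, and $\alpha,l_i,v_1,m_i\to0$.

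We claim that $\Theta\to0$. If $\lim t\ge0$ this follows from (\ref{A2}), because $\tau-3\tau t^2+2t^3\ge\tau(1-\tau^2)$ for $t\ge0$. If $\lim t<0$, then (\ref{A6}) and $\tau-t^3\ge t^2(\tau-t)$ give
$$w_1^2+r_1\le\frac{t^2r_2}{1-t^2}+o(1).$$
Substituting in (\ref{A1}) we get $\Theta(2t^4-2\tau t)\le o(1)$, which proves the claim.

By (\ref{A1}) and (\ref{A2}) it follows that $r_1,r_2\to0$, so $w_2\to1$. By (\ref{A5}), $\beta t\to0$. Then (\ref{A4}) forces $t\to1$, and $r_1/(1-t^2)$ has a positive limit. By (\ref{A3}), so does $r_2/(1-t^2)$. This contradicts $\Theta\to0$. Hence the original $w_2,r_1,r_2$ are bounded.

If $t^2\to1$, the coefficient of $\Theta$ in (\ref{A1}) has a negative limit. So $\Theta$ is bounded and $r_1r_2\to0$. By (\ref{A6}), $r_1-r_2\to0$, so both tend to zero, and (\ref{A1}) gives $\lim m_1\le0$. Therefore $t^2$ stays away from 1. Now $\beta$ is bounded by (\ref{A3}), and $r_i\to0$ would imply $m_i\to0$. Finally, if $w_2\to0$, then $\phi\to\alpha w$ and $s\to w^2+r_1+r_2$ near infinity. This gives $\nu\to\alpha(r_1+r_2)^2/8<0$, which is excluded.
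\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:simple}]
If the two conics meet transversally at $U$, then $\Delta_U$ is the value of $\E_3$ at their intersection. It can be changed to first order by varying $\Pi'$, or one of $\alpha$ and $\beta$. So assume that the intersection is not transversal.

Suppose that $d=5$ and $w_1=0$. Then $\E_2=w_2U_1(1+w_2U_2)$, and necessarily $U=(0,-1/w_2)$. By (\ref{A1}) and (\ref{A3}),
$$\partial\E_3/\partial U_1=r_1-\beta=2m_1/r_1+\tfrac34r_1>0.$$
Hence $\E_1$ and $\E_3$ are local coordinates at $U$. Up to a unit, $\Delta_U$ is the value of $\E_2$ at their common zero. Its derivative with respect to $w_1$ is $-U_2\ne0$.

In all other cases $U$ is a multiple zero $\zeta_0$ of $ds/d\zeta=1-\sum R_i/(\zeta-\zeta_i)^2$. This function has four zeros, and it has exactly one, which is simple, on each side of $[\zeta_1,\zeta_2]$. So $\zeta_0$ is a real double zero in $(\zeta_1,\zeta_2)$.

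If $d\phi$ has a simple zero at $\zeta_0$, then up to a unit $\Delta_U$ is the value of $\E_1$ at the nearby zero of $d\phi$. Multiply the $r_i$ by $1+\epsilon$ and divide the $k_i$ by $1+\epsilon$. This leaves $\phi$ unchanged and makes that value equal to $-\epsilon$.

It remains to exclude a multiple zero of $d\phi$ at $\zeta_0$, which is the Ising point. For $d=4$, the function $d\phi/d\zeta=V''(\zeta)-kR_2/(\zeta-\zeta_2)^2$ is strictly concave for $\zeta<\zeta_2$, and it equals $m_1/R_1>0$ at $\zeta_1$. So it has no multiple zero there.

For $d=5$, rescale so that $w_2=1$, and write $\zeta_0=\zeta_2-aD$ with $0<a<1$. The double zero of $ds$ gives $R_1=(1-a)^3D^2$ and $R_2=a^3D^2$. A double zero of $d\phi$ determines $\alpha$ and $\beta$, and gives
$$\zeta\frac{d\phi}{dw}=\frac{(\zeta-\zeta_0)^2}D\sum_{j=1}^2\frac{(-1)^jk_jw_j}{\zeta-\zeta_j}\Big(3\zeta_0+\zeta_j+\frac{2\zeta_j(\zeta_0-\zeta_j)}{\zeta-\zeta_j}\Big).$$
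Evaluating the derivative of $\phi-k_is$ at $w_i$, with $r=(1-a)/a>0$, we find
$$m_1=\frac{a^6D^2}{2t^3}\,r^5(A_1-rA_0),\qquad m_2=\frac{a^6D^2}2\,(A_2+rA_3),$$
where
\begin{align*}
A_0&=\tfrac3{4t}+\tfrac92t-\tfrac54t^3-4\tau,&A_1&=3\tau(1+t^2)-6t,\\
A_2&=4t^3+\tau\big(\tfrac54-\tfrac92t^2-\tfrac34t^4\big),&A_3&=3t(1+t^2-2\tau t).
\end{align*}

If $t<0$, then $A_0<0<A_1$ and $m_1<0$. So $t>0$, and $A_0\ge\frac3{4t}+\frac{13}4t-3>0$. Now $m_1>0$ requires $A_1>0$, and as $\tau\le3/4$ this gives $t<1/2$. We show that for $0<t<1/2$ and $0\le\tau\le3/4$,
\begin{equation}\label{eq:last}
r^5(A_1-rA_0)<3t^3(A_2+rA_3).
\end{equation}
This says that $m_1<3m_2$, contrary to the hypothesis.

Both sides of (\ref{eq:last}) are affine in $\tau$. For $\tau=0$ the left side is negative and the right side is positive. So let $\tau=3/4$. On $[0,1/2]$ we have
$$t^2A_1<0.06,\qquad A_2>\tfrac12,\qquad A_2+tA_3=\tfrac{15}{16}-\tfrac38t^2-\tfrac12t^3+\tfrac{39}{16}t^4>0.84,$$
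$$\tfrac{18}5\,tA_0-A_1=\tfrac3{20}\,(3-32t+93t^2-30t^3)>0.$$
Indeed, $t^2A_1$ is largest at $t=1-1/\sqrt2$, and $A_2$ is decreasing. Also $\frac{39}{16}t^4-\frac12t^3>-0.001$, and the last cubic has its minimum, about $0.07$, at $t\approx0.189$.

We may assume $A_1>0$. If $r\le t$, the left side of (\ref{eq:last}) is at most $0.06\,t^3$, and the right side exceeds $1.5\,t^3$. If $r>t$, the right side exceeds $2.52\,t^3$. The maximum of the left side over all $r$ is
$$\frac{5^5A_1^6}{6^6A_0^5}\le\frac{5^5}{6^6}\Big(\frac{18t}5\Big)^5A_1=\frac{81}2\,t^5A_1<2.43\,t^3.$$
This proves (\ref{eq:last}).
\end{proof}

\end{document}
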